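\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\NN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The regularity problem via an obstacle problem]{The regularity problem in rough domains\\ via an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

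\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a bounded corkscrew domain with $n$-AD-regular boundary and let $1<p<\infty$. We give a short proof of the theorem of Mourgoglou and Tolsa that, for the Laplacian, solvability of the Dirichlet problem in $L^{p'}(\pom)$ implies solvability of the regularity problem in the Haj\l asz space $W^{1,p}(\pom)$. The proof covers also the version with tangential gradients, under a Poincar\'e or a two-sided local John condition. We obtain an almost harmonic extension of Lipschitz data by minimizing the Dirichlet energy between two McShane extensions. If $\pom$ is uniformly rectifiable, the Rellich identity shows directly that the Laplacian of the minimizer is a Carleson measure. The argument needs no Lipschitz subdomains, no solvability theory in Lipschitz domains, and no singular integral estimates on the boundary.
\end{abstract}

\maketitle
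\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Mourgoglou and Tolsa \cite{MT}, which passes from the Dirichlet problem to the regularity problem for the Laplacian in rough domains. That theorem answered a question of Kenig \cite[Problem 3.2.2]{Ke} on chord-arc domains.

We begin with the definitions. Throughout, $\Omega\subset\R^{n+1}$, $n\ge2$, is a bounded open set, $\sigma=\HH^n|_\pom$, and $\delta(x)=\dist(x,\pom)$. The boundary is always assumed to be \emph{$n$-AD-regular}, that is,
$$C_0^{-1}r^n\le\sigma(B(\xi,r))\le C_0\,r^n\quad\text{for $\xi\in\pom$, $0<r\le\diam(\pom)$.}$$
We call $\Omega$ a \emph{corkscrew} domain if, for some $c>0$, each set $B(\xi,r)\cap\Omega$ with $\xi\in\pom$ and $0<r<2\diam(\Omega)$ contains a ball of radius $cr$. For $\xi\in\pom$ and $\alpha>0$, put
$$\gamma_\alpha(\xi)=\{x\in\Omega:|x-\xi|<(1+\alpha)\delta(x)\},\qquad \NN_\alpha w(\xi)=\sup_{\gamma_\alpha(\xi)}|w|.$$
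Different apertures give comparable $L^p(\sigma)$ norms \cite[Proposition 2.2]{HMT}, and we write $\gamma=\gamma_1$, $\NN=\NN_1$.

A Borel function $g\geq0$ is a \emph{Haj\l asz gradient} of $f:\pom\to\R$ if
\begin{equation}\label{eqhaj}
|f(\xi)-f(\eta)|\le|\xi-\eta|\,(g(\xi)+g(\eta))\quad\text{for $\sigma$-a.e.\ $\xi,\eta\in\pom$.}
\end{equation}
The infimum of $\|g\|_{L^p(\sigma)}$ over such $g$ is denoted by $\|f\|_{\dot W^{1,p}(\sigma)}$. For $f\in C(\pom)$, let $u_f\in C(\overline\Omega)$ be the harmonic function in $\Omega$ with boundary values $f$. It exists because AD-regularity implies Wiener regularity. For $1<p<\infty$ and $1/p+1/p'=1$, we consider three properties.
\begin{itemize}
\item $(D_{p'})$ is solvable if $\|\NN u_f\|_{L^{p'}(\sigma)}\le C\|f\|_{L^{p'}(\sigma)}$ for all $f\in C(\pom)$.
\item $(R_p)$ is solvable if $\|\NN(\nabla u_f)\|_{L^p(\sigma)}\le C\|f\|_{\dot W^{1,p}(\sigma)}$ for all Lipschitz $f$.
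\item $(\wt R_p)$ is solvable if $\|\NN(\nabla u_f)\|_{L^p(\sigma)}\le C\|\nabla_tf\|_{L^p(\sigma)}$ for all Lipschitz $f$. Here $\pom$ is rectifiable and $\nabla_t$ is the tangential gradient.
\end{itemize}
The remaining terms in the next statement are defined in Section \ref{secprelim}.

\begin{theorem}\label{teomain}
Let $\Omega\subset\R^{n+1}$ be a bounded corkscrew domain with $n$-AD-regular boundary, let $1<p<\infty$, and suppose that $(D_{p'})$ is solvable. Then:
\begin{itemize}
\item[(a)] $(R_p)$ is solvable.
\item[(b)] $(\wt R_p)$ is solvable, provided that $\pom$ supports a weak $(1,p)$-Poincar\'e inequality or that $\Omega$ satisfies the two-sided local John condition.
\end{itemize}
The constants depend only on $n$, $p$, and the constants in the hypotheses.
\end{theorem}

This was proved in \cite{MT} for $1<p<2+\ve_0$. The upper restriction on $p$ was removed by Mourgoglou, Poggi, and Tolsa \cite{MPT}. What is new here is the proof, which rests on the following result.

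\begin{theorem}\label{teoext}
Let $\Omega\subset\R^{n+1}$ be a bounded open set with uniformly $n$-rectifiable boundary and let $f:\pom\to\R$ be $1$-Lipschitz. Let $v$ minimize $\int_\Omega|\nabla v|^2\,dx$ among the functions in $W^{1,2}(\Omega)$ such that
\begin{equation}\label{eqconstraint}
|v(x)-f(\xi)|\le2\,|x-\xi|\quad\text{for a.e.\ $x\in\Omega$ and all $\xi\in\pom$.}
\end{equation}
Then $v\in C(\overline\Omega)\cap C^1(\Omega)$, $v=f$ on $\pom$, $|\nabla v|\le C$, $|\Delta v|\le 2n/\delta$, and
\begin{equation}\label{eqcarl}
\int_{B(\xi,r)\cap\Omega}|\Delta v|\,dx\le C\,r^n\quad\text{for all $\xi\in\pom$, $r>0$.}
\end{equation}
The constant $C$ depends only on $n$ and the uniform rectifiability constants.
\end{theorem}

Let us review the earlier work. In Lipschitz domains, the Dirichlet problem goes back to Dahlberg \cite{Da}. The regularity problem was solved for $p=2$ by Jerison and Kenig \cite{JK} with the Rellich identity, and for $1<p<2+\ve$ by Verchota \cite{Ve} and Dahlberg and Kenig \cite{DK}. In chord-arc domains, David and Jerison \cite{DJ} solved $(D_{p'})$ for some $p>1$, while $(R_p)$ remained open until \cite{MT}.

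The central idea of \cite{MT}, which we keep, is to compare $u_f$ with an \emph{almost harmonic extension} of $f$, whose Laplacian satisfies a Carleson estimate. There the extension is built by splitting $\Omega$ into disjoint Lipschitz subdomains and a buffer region, and applying \cite{DK} in each subdomain. A bound for the weak normal derivative of $u_f$ follows, and then layer potentials on uniformly rectifiable sets give $(R_p)$. In \cite{MPT}, which also treats variable coefficients, the layer potentials are replaced by estimates for the Poisson problem. Both \cite{MPT} and the later work of Gallegos \cite{Ga} still rely on the Lipschitz subdomains and on the solvability theory in them. The shorter arguments of Dindo\v s, Hofmann, and Pipher \cite{DHP} and Feneuil \cite{Fe} for variable coefficients concern graph domains and the half-space.

Our strategy is as follows. The minimizer $v$ is harmonic except where equality holds in \eqref{eqconstraint}. At such a point, $v$ touches one of the cones $f(\xi)\pm2|\cdot-\xi|$, with $\xi$ nearby. This determines both $\nabla v$ and the sign of $\Delta v$, and for either type of contact the vector $\Delta v\,\nabla v$ points away from $\xi$. Hence, where $\pom$ is nearly flat with inner normal close to a fixed vector $e$,
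$$|\Delta v|\lesssim\partial_ev\,\Delta v=\dv\big(\partial_ev\,\nabla v-\tfrac12|\nabla v|^2e\big).$$
The field on the right is bounded, so integrating against a cutoff gives \eqref{eqcarl}. A Lipschitz truncation then handles data with Haj\l asz gradient in $L^p$, and the maximum principle compares $u_f$ with the extension.

Two substantial geometric results are quoted, both earlier than \cite{MT}. The first is that $(D_{p'})$ forces $\pom$ to be uniformly rectifiable \cite{HLMN}, which is also the starting point in \cite{MT}. The second is the David--Semmes corona decomposition of the \emph{boundary} \cite{DS1,DS2}, in the bilateral form of \cite{HMM}. For the Poincar\'e case of (b) we use the Keith--Zhong theorem \cite{KZ}, as \cite{MT} does. No result of \cite{MT} or \cite{MPT} is used.

Several ingredients are borrowed. Obstacles built from distance functions come from elastic-plastic torsion \cite{BS}, and \eqref{eqLS} below is an inequality of Lewy--Stampacchia type \cite{LS}. For a different problem, an obstacle problem was recently used in place of the Calder\'on--Zygmund decomposition by Ouyang, Spector, and Stockdale \cite{OSS}. The truncation in Section \ref{sechaj} is that of Haj\l asz \cite{Ha}; see also the atomic decompositions in \cite{GMT}. The duality step in Section \ref{secend} is a form of the ones in \cite{MT,MPT}. Section \ref{sectan} contains no essentially new idea: it follows \cite{MT} in the Poincar\'e case, and is an elementary version of an argument of Hofmann, Mitrea, and Taylor \cite[Section 4.3]{HMT} in the John case.

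Section \ref{secprelim} collects the background. Theorem \ref{teoext} is proved in Sections \ref{secobs} and \ref{secrellich}, part (a) of Theorem \ref{teomain} in Sections \ref{sechaj} and \ref{secend}, and part (b) in Section \ref{sectan}.

\section{Preliminaries}\label{secprelim}

The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $n$, $p$, and the constants in the current hypotheses. We denote by $\cM$ the centered Hardy--Littlewood maximal operator for $\sigma$. By AD-regularity,
\begin{equation}\label{eqshadow}
\sigma(\{\eta\in\pom:x\in\gamma(\eta)\})=\sigma(B(x,2\delta(x)))\approx\delta(x)^n\quad\text{for $x\in\Omega$.}
\end{equation}

\subsection{Uniform rectifiability and the corona decomposition}

The AD-regular set $\pom$ is \emph{uniformly $n$-rectifiable} if there are $c,M>0$ such that, for $\xi\in\pom$ and $0<r<\diam(\pom)$, some $M$-Lipschitz image of a ball of radius $r$ in $\R^n$ covers a part of $\pom\cap B(\xi,r)$ of measure at least $cr^n$.

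Let $\DD=\bigcup_{j\ge j_0}\DD_j$, with $2^{-j_0}\approx\diam(\pom)$, be the David--Semmes dyadic lattice on $\pom$. The $\DD_j$ are nested partitions of $\pom$. A cube $Q\in\DD_j$ has side length $\ell(Q)=2^{-j}$ and a center $x_Q\in Q$. It satisfies $\sigma(Q)\approx\ell(Q)^n$ and, after a shift of the index $j$, $\diam(Q)\le\ell(Q)$. Cubes of different generations are regarded as distinct, and $Q\subset R$ includes the requirement $\ell(Q)\le\ell(R)$. A \emph{tree with top $R$} is a family $T$ of subcubes of $R$ such that $R\in T$, and $Q\in T$ whenever $Q'\subset Q\subset R$ for some $Q'\in T$.

\begin{theorem}[{\cite{DS1,DS2}, \cite[Lemma 2.2]{HMM}}]\label{teocorona}
If $\pom$ is uniformly $n$-rectifiable, then $\DD$ can be partitioned into a family $\cB$ and trees $T_i$ with tops $R_i$, so that the following hold.
\begin{itemize}
\item[(a)] For every $R\in\DD$,
$$\sum_{Q\in\cB:\,Q\subset R}\sigma(Q)+\sum_{i:\,R_i\subset R}\sigma(R_i)\lesssim\sigma(R).$$
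\item[(b)] For each $i$ there is a rotated graph $\Gamma_i$ of a $\frac1{100}$-Lipschitz function on $\R^n$ such that, for all $Q\in T_i$, with $B_Q=B(x_Q,50\ell(Q))$,
$$\sup_{\xi\in\pom\cap B_Q}\dist(\xi,\Gamma_i)+\sup_{y\in\Gamma_i\cap B_Q}\dist(y,\pom)\le\frac{\ell(Q)}{100}.$$
\end{itemize}
\end{theorem}

\subsection{Carleson measures}

A measure $\mu$ on $\Omega$ is \emph{Carleson} if $\mu(B(\xi,r)\cap\Omega)\lesssim r^n$ for all $\xi\in\pom$ and $r>0$. In this case, every Borel function $w$ satisfies Carleson's inequality
\begin{equation}\label{eqembed}
\int_\Omega|w|\,d\mu\lesssim\int_\pom\NN w\,d\sigma.
\end{equation}
Indeed, for $t>0$ choose disjoint balls $B_i=B(x_i,2\delta(x_i))$ with $|w(x_i)|>t$, such that the balls $5B_i$ cover $\{|w|>t\}$. Then $\NN w>t$ on $B_i\cap\pom$ and $\mu(5B_i\cap\Omega)\lesssim\sigma(B_i)$. So $\mu(\{|w|>t\})\lesssim\sigma(\{\NN w>t\})$.

The next lemma controls the derivatives of all our cutoff functions in $\Omega$.

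\begin{lemma}\label{lemlevel}
Let $d:\R^{n+1}\to[0,\infty)$ be $1$-Lipschitz, let $\Lambda>4$, and set
$$L=\{x\in\Omega:4\delta(x)\le d(x)\le\Lambda\delta(x)\}.$$
Then $\delta^{-1}\chi_L\,dx$ is a Carleson measure, with constant depending only on $n$, $C_0$, and $\Lambda$.
\end{lemma}

\begin{proof}
If $\eta\in\pom$ and $x\in L\cap\gamma(\eta)$, then
$$|x-\eta|<2\delta(x)\le d(\eta)\le(\Lambda+2)\,\delta(x).$$
Hence $\int_{L\cap\gamma(\eta)}\delta^{-n-1}dx\lesssim_\Lambda1$. Also, $\gamma(\eta)$ can meet a ball $B(\xi,r)$ centered on $\pom$ only if $\eta\in B(\xi,3r)$. By \eqref{eqshadow} and Fubini,
$$\int_{L\cap B(\xi,r)}\frac{dx}{\delta(x)}\lesssim\int_{B(\xi,3r)}\int_{L\cap\gamma(\eta)}\frac{dx}{\delta(x)^{n+1}}\,d\sigma(\eta)\lesssim_\Lambda r^n.\qedhere$$
\end{proof}

\subsection{Harmonic measure}

Let $\omega^x$ be the harmonic measure of $\Omega$, let $G$ be its Green function, and let $\EE$ be the fundamental solution of $-\Delta$. Bourgain's estimate (\cite{Bo}; see also \cite[Section 3]{HLMN}) provides $c_1=c_1(n,C_0)\in(0,1)$ such that
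\begin{equation}\label{eqbourgain}
\omega^y(B(\xi,r))\ge c_1\quad\text{for $\xi\in\pom$, $r>0$, $y\in\Omega\cap B(\xi,c_1r)$.}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{HLMN}}]\label{teoHLMN}
Let $p>1$. Suppose that for all $\xi\in\pom$ and $0<r<\diam(\pom)$ there is $x\in B(\xi,r)\cap\Omega$ with $\delta(x)\gtrsim r$ such that $\omega^x\ll\sigma$ in $B(\xi,2r)$ and
$$\int_{B(\xi,2r)}\Big(\frac{d\omega^x}{d\sigma}\Big)^p d\sigma\lesssim r^{n(1-p)}.$$
Then $\pom$ is uniformly $n$-rectifiable, with quantitative bounds.
\end{theorem}

This applies in any corkscrew domain where $(D_{p'})$ is solvable. Indeed, by \eqref{eqshadow}, for $x\in\Omega$ and $\vphi\in C(\pom)$,
$$\Big|\int\vphi\,d\omega^x\Big|=|u_\vphi(x)|\lesssim\delta(x)^{-n/p'}\|\NN u_\vphi\|_{L^{p'}(\sigma)}\lesssim\delta(x)^{-n/p'}\|\vphi\|_{L^{p'}(\sigma)}.$$
So $\omega^x\ll\sigma$ and $\|d\omega^x/d\sigma\|_{L^p(\sigma)}^p\lesssim\delta(x)^{n(1-p)}$. Thus \emph{under the hypotheses of Theorem \ref{teomain}, $\pom$ is uniformly $n$-rectifiable}.

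\subsection{Tangential gradients and connectivity conditions}

This subsection is needed only for part (b) of Theorem \ref{teomain}. Let $\pom$ be rectifiable, and let $f$ be Lipschitz on $\pom$, extended to a Lipschitz function on $\R^{n+1}$. At $\sigma$-a.e.\ $\xi$ there is an approximate tangent plane, and the restriction of $f$ to that plane is differentiable at $\xi$ \cite[Theorems 10.2 and 11.4]{Ma}. The gradient of this restriction is $\nabla_tf(\xi)$.

A Borel function $g\geq0$ is an \emph{upper gradient} of $f$ if $|f(\xi)-f(\eta)|$ is at most the integral of $g$ along any rectifiable path from $\xi$ to $\eta$ in $\pom$. The boundary supports a \emph{weak $(1,p)$-Poincar\'e inequality} if there are $C,\Lambda\ge1$ such that
$$\fint_B\Big|f-\fint_Bf\,d\sigma\Big|\,d\sigma\le C\,r(B)\Big(\fint_{\Lambda B}g^p\,d\sigma\Big)^{1/p}$$
for all integrable $f$, all upper gradients $g$ of $f$, and all balls $B$ centered on $\pom$.\footnote{It is equivalent to ask this only for $r(B)<\diam(\pom)$. If $\pom$ split into two nonempty disjoint compact sets, the restricted inequality would force all distances between them to equal $\diam(\pom)$. Each set would then lie in the intersection of two distinct spheres, contradicting AD-regularity. So $\pom$ is connected, and large balls are handled by chaining.}

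Write $\Omega^+=\Omega$ and $\Omega^-=\R^{n+1}\setminus\overline\Omega$. The \emph{two-sided local John condition} asks for some $\theta\in(0,1)$ with the following property. For $\xi\in\pom$ and $0<r<2\diam(\Omega)$ there are points $y^\pm\in B(\xi,r)$ with $B(y^\pm,\theta r)\subset\Omega^\pm$, such that each $z\in B(\xi,r)\cap\pom$ is joined to $y^\pm$ by a path of length at most $r/\theta$ whose points $x$ satisfy $\delta(x)\ge\theta|x-z|$.

\section{The obstacle problem}\label{secobs}

Let $f:\pom\to\R$ be $1$-Lipschitz, and consider its McShane extensions with constant $2$,
$$\psi^+(x)=\min_{\xi\in\pom}\big(f(\xi)+2|x-\xi|\big),\qquad\psi^-(x)=\max_{\xi\in\pom}\big(f(\xi)-2|x-\xi|\big).$$
They are $2$-Lipschitz, they equal $f$ on $\pom$, and $\psi^-\le\psi^+$. The constraint \eqref{eqconstraint} says that $\psi^-\le v\le\psi^+$ a.e. It defines a nonempty closed convex subset of $W^{1,2}(\Omega)$ which is bounded in $L^2(\Omega)$, so a minimizer $v$ exists. The geometry of $\pom$ plays no role in the next lemma.

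\begin{lemma}\label{lemobs}
The minimizer $v$ belongs to $C(\overline\Omega)\cap C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, equals $f$ on $\pom$, and satisfies $|\Delta v|\le2n/\delta$ and $|\nabla v|\le C(n)$. Moreover, for a.e.\ $x\in\Omega$ there is $\xi\in\pom$ such that
\begin{equation}\label{eqdirection}
|x-\xi|\le3\delta(x)\qquad\text{and}\qquad\Delta v(x)\,\nabla v(x)=2\,|\Delta v(x)|\,\frac{x-\xi}{|x-\xi|}.
\end{equation}
\end{lemma}

\begin{proof}
Set $h=2n/\delta$. For $\xi\in\pom$ we have $\Delta(2|x-\xi|)=2n/|x-\xi|\le h$ in $\Omega$. It follows that $\Delta\psi^+\le h$ in the sense of distributions. Indeed, after subtracting a local solution of $\Delta P=h$, the function $\psi^+$ becomes a continuous infimum of superharmonic functions.

Let $0\le\vphi\in C_c^\infty(\Omega)$ and $t>0$, and put $w=(v+t\vphi-\psi^+)_+$. Then $0\le w\le t\vphi$, and the function $v+t\vphi-w=\min(v+t\vphi,\psi^+)$ satisfies the constraint. By minimality and convexity, $\int\nabla v\cdot\nabla(t\vphi-w)\,dx\ge0$. Since $\nabla v=\nabla w-t\nabla\vphi+\nabla\psi^+$ a.e.\ where $\nabla w\neq0$, we get
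\begin{align*}
t\int\nabla v\cdot\nabla\vphi\,dx&\ge\int\big(|\nabla w|^2-t\,\nabla\vphi\cdot\nabla w\big)\,dx+\int\nabla\psi^+\cdot\nabla w\,dx\\
&\ge-\frac{t^2}4\int|\nabla\vphi|^2\,dx-t\int_{\{v+t\vphi>\psi^+\}}h\,\vphi\,dx.
\end{align*}
Divide by $t$ and let $t\to0$. This gives the upper bound in
\begin{equation}\label{eqLS}
-h\,\chi_{\{v=\psi^-\}}\le\Delta v\le h\,\chi_{\{v=\psi^+\}},
\end{equation}
and the lower bound follows by changing the signs of $f$ and $v$.

In particular $\Delta v\in L^\infty_{\rm loc}(\Omega)$, so $v\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$. By \eqref{eqconstraint}, $v$ extends continuously to $\pom$ with values $f$. Let $\hat x\in\pom$ be a point nearest to $x\in\Omega$. On $B(x,\delta(x)/2)$ we have $|v-f(\hat x)|\le3\delta(x)$ and $|\Delta v|\le4n/\delta(x)$. The interior gradient estimate for the Poisson equation then gives $|\nabla v(x)|\le C(n)$.

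It remains to prove \eqref{eqdirection}. Where $\Delta v(x)=0$, take $\xi=\hat x$. At a.e.\ point with $\Delta v(x)>0$, \eqref{eqLS} shows that $v(x)=\psi^+(x)=f(\xi)+2|x-\xi|$ for some $\xi\in\pom$. The cone $f(\xi)+2|\cdot-\xi|$ touches $v$ from above at $x$, so $\nabla v(x)=2(x-\xi)/|x-\xi|$. Comparing $\xi$ with $\hat x$ in the definition of $\psi^+$,
$$2|x-\xi|\le f(\hat x)-f(\xi)+2\delta(x)\le|\hat x-\xi|+2\delta(x)\le|x-\xi|+3\delta(x).$$
Thus \eqref{eqdirection} holds. Where $\Delta v(x)<0$, the same argument with $\psi^-$ gives $\nabla v(x)=-2(x-\xi)/|x-\xi|$, and \eqref{eqdirection} holds again.
\end{proof}

\section{The Rellich identity and the Carleson estimate}\label{secrellich}

Now let $\pom$ be uniformly $n$-rectifiable, and let $v$ be as in Lemma \ref{lemobs}. For $Q\in\DD$, define
$$W_Q=\{x\in\Omega:\dist(x,Q)\le\ell(Q)<2\delta(x)\}.$$
The bound $|\Delta v|\le2n/\delta$ gives
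\begin{equation}\label{eqonecube}
\int_{W_Q}|\Delta v|\,dx\lesssim\sigma(Q).
\end{equation}
The main point is that a whole tree costs no more than its top cube.

\begin{lemma}\label{lemtree}
Let $T$ be a tree with top $R$ which is contained in one of the trees $T_i$ of Theorem \ref{teocorona}. Then
$$\int_{\bigcup_{Q\in T}W_Q}|\Delta v|\,dx\lesssim\sigma(R).$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $T$ is finite. Choose coordinates $y=(y',y_{n+1})$ in which $\Gamma_i=\{y_{n+1}=A(y')\}$, with $\Lip(A)\le\frac1{100}$. Put $\tau(y)=y_{n+1}-A(y')$.

\smallskip
\emph{Step 1. The cutoff.} Let $\beta(t)=\min(1,(2-t)_+)$ and, for $x\in\Omega$, let
$$d(x)=\min_{Q\in T}\big(\dist(x,Q)+\ell(Q)\big),\qquad\zeta(x)=\beta\Big(\frac{d(x)}{4\delta(x)}\Big)\,\beta\Big(\frac{|x-x_R|}{2\ell(R)}\Big).$$
The formula for $d$ defines a $1$-Lipschitz function on $\R^{n+1}$ with a positive lower bound. Hence
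$$S=\{x\in\Omega:d(x)\le8\delta(x),\ |x-x_R|\le4\ell(R)\}$$
is a compact subset of $\Omega$, and $\zeta$ is a Lipschitz function supported in $S$. If $Q\in T$ and $x\in W_Q$, then $d(x)\le2\ell(Q)<4\delta(x)$ and $|x-x_R|\le2\ell(R)$, so $\zeta(x)=1$. Moreover,
$$|\nabla\zeta|\lesssim\big(\delta^{-1}\chi_{\{4\delta\le d\le8\delta\}}+\ell(R)^{-1}\big)\,\chi_S\quad\text{a.e.,}$$
and Lemma \ref{lemlevel} yields
\begin{equation}\label{eqzeta}
\int|\nabla\zeta|\,dx\lesssim\ell(R)^n.
\end{equation}

\smallskip
\emph{Step 2. The sign.} We claim that, for $x\in S$, we have $\tau(x)\ne0$ and $s(x):=\operatorname{sgn}\tau(x)$ satisfies
\begin{equation}\label{eqsign}
s(x)\,(x_{n+1}-\xi_{n+1})\ge\tfrac12\,\delta(x)\quad\text{for all $\xi\in\pom$ with $|x-\xi|\le3\delta(x)$.}
\end{equation}
Take $Q'\in T$ with $\dist(x,Q')+\ell(Q')\le8\delta(x)$. Since $\delta(x)\le4\ell(R)$, there is a smallest cube $Q$ with $Q'\subset Q\subset R$ and $\ell(Q)\ge\delta(x)/4$. Then $Q\in T$, $\ell(Q)\le8\delta(x)$, and $\dist(x,Q)\le8\delta(x)$. Therefore
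$$\overline B(x,3\delta(x))\subset\overline B(x_Q,45\ell(Q))\subset B_Q.$$
By Theorem \ref{teocorona}(b), every point of $\Gamma_i$ in $\overline B(x,3\delta(x))$ is within $\delta(x)/10$ of $\pom$, and every point of $\pom$ in this ball is within $\delta(x)/10$ of $\Gamma_i$. The first fact gives $|\tau(x)|\ge\dist(x,\Gamma_i)\ge\frac9{10}\delta(x)$. The second gives $|\tau(\xi)|\le\frac2{10}\delta(x)$, because $\tau$ is $2$-Lipschitz and vanishes on $\Gamma_i$. Finally $|A(x')-A(\xi')|\le\frac3{100}\delta(x)$. The claim follows from
$$x_{n+1}-\xi_{n+1}=\tau(x)-\tau(\xi)+A(x')-A(\xi').$$

\smallskip
\emph{Step 3. The Rellich identity.} By \eqref{eqdirection} and \eqref{eqsign},
$$s\,\partial_{n+1}v\,\Delta v\ge\tfrac13\,|\Delta v|\quad\text{a.e.\ in $S$.}$$
Since $v\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, we have
$$\partial_{n+1}v\,\Delta v=\dv X,\qquad X=\partial_{n+1}v\,\nabla v-\tfrac12|\nabla v|^2e_{n+1},$$
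and $|X|\lesssim1$ by Lemma \ref{lemobs}. The function $\operatorname{sgn}\tau$ is locally constant near $S$. So $s\zeta$ is Lipschitz, has compact support in $\Omega$, and $|\nabla(s\zeta)|=|\nabla\zeta|$ a.e. By \eqref{eqzeta},
$$\frac13\int\zeta\,|\Delta v|\,dx\le\int s\zeta\,\dv X\,dx=-\int\nabla(s\zeta)\cdot X\,dx\lesssim\ell(R)^n.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teoext}]
By Lemma \ref{lemobs}, only \eqref{eqcarl} is left. Fix $R\in\DD$. Each subcube of $R$ belongs to $\cB$, to a tree $T_i$ with $R_i\subset R$, or to the tree containing $R$, if there is one. In the last case, the subcubes of $R$ in that tree form a tree with top $R$. So \eqref{eqonecube}, Lemma \ref{lemtree}, and Theorem \ref{teocorona}(a) give
\begin{equation}\label{eqbox}
\int_{\bigcup_{Q\subset R}W_Q}|\Delta v|\,dx\lesssim\sum_{Q\in\cB:\,Q\subset R}\sigma(Q)+\sum_{i:\,R_i\subset R}\sigma(R_i)+\sigma(R)\lesssim\sigma(R).
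\end{equation}

Let $\xi\in\pom$. We may assume that $r\le\diam(\Omega)$, and we choose $j\ge j_0$ with $2^{-j}\approx r$. The part of $B(\xi,r)\cap\Omega$ where $\delta>2^{-j}$ contributes at most $Cr^n$ to \eqref{eqcarl}, since $|\Delta v|\le2n/\delta$. Any other $x\in B(\xi,r)\cap\Omega$ lies in $W_Q$, where $Q$ is the cube containing a nearest boundary point $\hat x$ with $\delta(x)\le\ell(Q)<2\delta(x)$. This $Q$ is a subcube of one of the boundedly many $R\in\DD_j$ that meet $B(\xi,2r)$. So \eqref{eqcarl} follows from \eqref{eqbox}.
\end{proof}

\section{Extensions controlled by a Haj\l asz gradient}\label{sechaj}

We continue to assume that $\pom$ is uniformly $n$-rectifiable. By an \emph{extension} of $f$ we now mean a function $V\in C(\overline\Omega)\cap C^1(\Omega)$ with $\Delta V\in L^\infty_{\rm loc}(\Omega)$ and $V=f$ on $\pom$. First we localize Theorem \ref{teoext}.

\begin{lemma}\label{lemloc}
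Let $f:\pom\to\R$ be $1$-Lipschitz and vanish on a closed, possibly empty, set $E\subset\pom$. Then $f$ has an extension $V$ such that, for all $w\in C(\Omega)$,
$$\NN_4(\nabla V)\lesssim\chi_{\pom\setminus E}\qquad\text{and}\qquad\int_\Omega|w|\,|\Delta V|\,dx\lesssim\int_{\pom\setminus E}\NN w\,d\sigma.$$
\end{lemma}

\begin{proof}
Let $v$ be given by Theorem \ref{teoext}. If $E=\varnothing$, take $V=v$ and use \eqref{eqembed}. Otherwise let $d=\dist(\cdot,E)$, and let $\wt d\approx d$ and $\wt\delta\approx\delta$ be the regularized distances of \cite[Chapter VI, Theorem 2]{St}. Taking a suitable smooth function of $\wt d/\wt\delta$, we obtain $\Lambda=\Lambda(n)>5$ and $\phi\in C^\infty(\Omega)$ with $0\le\phi\le1$ and
$$\phi=0\ \text{ where }d\le5\delta,\qquad\phi=1\ \text{ where }d\ge\Lambda\delta,\qquad\delta|\nabla\phi|+\delta^2|\Delta\phi|\lesssim1.$$
Set $V=\phi v$. By \eqref{eqconstraint}, $|v|\le2d$, so $|v|\lesssim\delta$ wherever $d\le\Lambda\delta$. Hence $|V-v|\lesssim\delta$, and $V$ is an extension of $f$. For the same reason,
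$$|\nabla V|\lesssim1,\qquad|\Delta V|\lesssim|\Delta v|+\delta^{-1}\chi_{\{5\delta\le d\le\Lambda\delta\}}.$$
So $|\Delta V|\,dx$ is a Carleson measure, by \eqref{eqcarl} and Lemma \ref{lemlevel}. Finally, $V$ vanishes on the open set $\{d<5\delta\}$, which contains $\gamma_4(\xi)$ for every $\xi\in E$. This gives the first estimate. The second follows from \eqref{eqembed} applied to $w\,\chi_{\{d\ge5\delta\}}$.
\end{proof}

\begin{proposition}\label{propext}
Let $f:\pom\to\R$ be Lipschitz, let $g\in L^1(\sigma)$ be a Haj\l asz gradient of $f$, and set $\lambda=\fint_\pom g\,d\sigma$. Then $f$ has an extension $V$ such that, for all $w\in C(\Omega)$,
\begin{equation}\label{eqV}
\NN_4(\nabla V)\lesssim g+\lambda\quad\text{$\sigma$-a.e.,}\qquad\int_\Omega|w|\,|\Delta V|\,dx\lesssim\int_\pom(g+\lambda)\,\NN w\,d\sigma.
\end{equation}
\end{proposition}

\begin{proof}
If $\lambda=0$, then $f$ is constant, so suppose that $\lambda>0$. For $k\ge0$, let $E_k$ be the support of the restriction of $\sigma$ to $\{g\le2^k\lambda\}$. These sets are closed, nonempty, and increasing, and $g>2^k\lambda$ a.e.\ outside $E_k$. By \eqref{eqhaj} and continuity, $f$ is $2^{k+1}\lambda$-Lipschitz on $E_k$.

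Choose $m\ge1$ with $2^{m+1}\lambda\ge\Lip(f)$ and put $f_m=f$. For $0\le k<m$, let $f_k$ be a $2^{k+1}\lambda$-Lipschitz function on $\pom$ that agrees with $f$ on $E_k$. Then
$$f=f_0+\sum_{k=0}^{m-1}(f_{k+1}-f_k),$$
where $f_0$ is $2\lambda$-Lipschitz, and $f_{k+1}-f_k$ is $6\cdot2^k\lambda$-Lipschitz and vanishes on $E_k$. Apply Lemma \ref{lemloc} to each term, after normalizing its Lipschitz constant, and let $V$ be the sum of the extensions. Then \eqref{eqV} follows from
$$\sum_{k\ge0}2^k\lambda\,\chi_{\pom\setminus E_k}\le\sum_{k\geq0:\,2^k\lambda<g}2^k\lambda\le2g\quad\text{$\sigma$-a.e.}\qedhere$$
\end{proof}

\section{The end of the proof of Theorem \ref{teomain}(a)}\label{secend}

Assume the hypotheses of Theorem \ref{teomain}. As noted after Theorem \ref{teoHLMN}, $\pom$ is uniformly $n$-rectifiable. Let $f$ be Lipschitz, with a Haj\l asz gradient $g\in L^p(\sigma)$, and write $u=u_f$. Take $V$ and $\lambda$ from Proposition \ref{propext}, and note that $\|g+\lambda\|_{L^p(\sigma)}\le2\|g\|_{L^p(\sigma)}$. The measure $d\mu=|\Delta V|\,dx$ is finite, by \eqref{eqV} with $w=1$.

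First we sweep $\mu$ to the boundary. By \eqref{eqV} and $(D_{p'})$, for $\vphi\in C(\pom)$,
$$\int_\Omega|u_\vphi|\,d\mu\lesssim\|g\|_{L^p(\sigma)}\|\NN u_\vphi\|_{L^{p'}(\sigma)}\lesssim\|g\|_{L^p(\sigma)}\|\vphi\|_{L^{p'}(\sigma)}.$$
By duality there is a function $\kappa\ge0$ such that
\begin{equation}\label{eqbal}
\int_\Omega u_\vphi\,d\mu=\int_\pom\vphi\,\kappa\,d\sigma\quad\text{for all $\vphi\in C(\pom)$,}\qquad\|\kappa\|_{L^p(\sigma)}\lesssim\|g\|_{L^p(\sigma)}.
\end{equation}
We will prove the pointwise bound
\begin{equation}\label{eqpoint}
\NN(\nabla u)\lesssim\cM\kappa+\NN_4(\nabla V).
\end{equation}
Together with \eqref{eqV}, \eqref{eqbal}, and the maximal theorem, this gives $\|\NN(\nabla u)\|_{L^p(\sigma)}\lesssim\|g\|_{L^p(\sigma)}$, which is $(R_p)$.

Let $G\mu(z)=\int G(z,y)\,d\mu(y)$. Since $-\Delta G\mu=|\Delta V|$, both functions $G\mu\pm(u-V)$ are superharmonic. Their lower limits at $\pom$ are nonnegative, so the minimum principle gives
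\begin{equation}\label{eqcompare}
|u-V|\le G\mu\quad\text{in $\Omega$.}
\end{equation}

Fix $\xi\in\pom$ and $x\in\gamma(\xi)$. Put $r=\delta(x)$ and $B=B(x,r/2)$, so that $\overline B\subset B(\xi,3r)$ and $B\subset\gamma_4(\xi)$. The function
$$P(y)=\fint_BG(z,y)\,dz$$
is continuous, is harmonic in $\Omega\setminus\overline B$, and tends to $0$ at $\pom$. Also $P\lesssim r^{1-n}$, because $G(z,y)\le\EE(z-y)$. Choose $\vphi\in C(\pom)$ with $\chi_{B(\xi,3r/c_1)}\le\vphi\le\chi_{B(\xi,4r/c_1)}$. By \eqref{eqbourgain}, $u_\vphi\ge c_1$ on $\overline B$. The maximum principle in $\Omega\setminus\overline B$ then shows that $P\lesssim r^{1-n}u_\vphi$ in all of $\Omega$. By \eqref{eqcompare} and \eqref{eqbal},
$$\fint_B|u-V|\,dz\le\int P\,d\mu\lesssim r^{1-n}\int\vphi\,\kappa\,d\sigma\lesssim r\,\cM\kappa(\xi).$$
Since $u-V(x)$ is harmonic in $B$,
$$|\nabla u(x)|\lesssim\frac1r\fint_B|u-V(x)|\,dz\le\frac1r\fint_B|u-V|\,dz+\sup_B|\nabla V|\lesssim\cM\kappa(\xi)+\NN_4(\nabla V)(\xi).$$
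This proves \eqref{eqpoint} and part (a) of Theorem \ref{teomain}.\qed

\section{The regularity problem with tangential gradients}\label{sectan}

Part (b) of Theorem \ref{teomain} follows from part (a) and the next lemma.

\begin{lemma}\label{lemtan}
Let $1<p<\infty$ and let $\pom$ be uniformly $n$-rectifiable. Suppose that $\pom$ supports a weak $(1,p)$-Poincar\'e inequality, or that $\Omega$ satisfies the two-sided local John condition. Then $\|f\|_{\dot W^{1,p}(\sigma)}\lesssim\|\nabla_tf\|_{L^p(\sigma)}$ for every Lipschitz $f:\pom\to\R$.
\end{lemma}

\begin{proof}
For $\xi\in\pom$, define
$$\rho_\ve(\xi)=\sup_{\eta\in\pom:\,0<|\eta-\xi|<\ve}\frac{|f(\eta)-f(\xi)|}{|\eta-\xi|},\qquad\rho(\xi)=\lim_{\ve\to0}\rho_\ve(\xi).$$
We first check that $\rho\le|\nabla_tf|$ a.e. Extend $f$ to a Lipschitz function on $\R^{n+1}$. Let $\xi$ be a point where $\nabla_tf(\xi)$ exists, and let $\Pi$ be the orthogonal projection onto the approximate tangent plane through $\xi$. Then $|\eta-\Pi\eta|=o(|\eta-\xi|)$ as $\eta\to\xi$ in $\pom$. Otherwise, lower AD-regularity would put a fixed proportion of $\sigma$ away from this plane at arbitrarily small scales. Hence
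$$|f(\eta)-f(\xi)|\le|f(\Pi\eta)-f(\xi)|+\Lip(f)\,|\eta-\Pi\eta|\le\big(|\nabla_tf(\xi)|+o(1)\big)|\eta-\xi|.$$
So it suffices to prove that $\|f\|_{\dot W^{1,p}(\sigma)}\lesssim\|\rho\|_{L^p(\sigma)}$.

\smallskip
\emph{The Poincar\'e case.} The Keith--Zhong theorem \cite{KZ} states that a complete doubling metric measure space with a weak $(1,p)$-Poincar\'e inequality, $p>1$, has a weak $(1,q)$-Poincar\'e inequality for some $q\in[1,p)$, with quantitative bounds. The function $\rho$ is an upper gradient of $f$ \cite[Section 6.2]{HKST}. Given $\xi\neq\eta$, let $r=|\xi-\eta|$. Telescoping the averages of $f$ over the balls $B(\xi,2^{1-j}r)$ and $B(\eta,2^{-j}r)$, $j\ge0$, gives
$$|f(\xi)-f(\eta)|\lesssim r\,\big(\cM(\rho^q)(\xi)^{1/q}+\cM(\rho^q)(\eta)^{1/q}\big).$$
We conclude by the boundedness of $\cM$ in $L^{p/q}(\sigma)$.

\smallskip
\emph{The John case.} We claim that, for $F\in C_c^\infty(\R^{n+1})$ and $z_1,z_2\in\pom$,
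\begin{equation}\label{eqjohn}
|F(z_1)-F(z_2)|\lesssim|z_1-z_2|\,\big(\cM(|\nabla F|)(z_1)+\cM(|\nabla F|)(z_2)\big).
\end{equation}
Assume this for the moment. Fix a smooth bump $\phi$ with $\chi_{B(0,1/2)}\le\phi\le\chi_{B(0,1)}$. For small $t>0$, let $F_t\in C_c^\infty(\R^{n+1})$ be given near $\pom$ by
$$F_t(x)=\frac{\int\phi((x-\eta)/t)\,f(\eta)\,d\sigma(\eta)}{\int\phi((x-\eta)/t)\,d\sigma(\eta)}.$$
Then $F_t\to f$ on $\pom$ as $t\to0$. Subtracting the constant $f(\xi)$ before differentiating, we see that $|\nabla F_t(\xi)|\lesssim\rho_t(\xi)\le\rho_\ve(\xi)$ for $\xi\in\pom$ and $t<\ve$. By \eqref{eqjohn}, $C\cM\rho_\ve$ is a Haj\l asz gradient of $f$. Thus $\|f\|_{\dot W^{1,p}(\sigma)}\lesssim\|\rho_\ve\|_{L^p(\sigma)}$, and we let $\ve\to0$ by dominated convergence.

To prove \eqref{eqjohn}, we write $F$ as the jump of its double layer potential. Put
$$Y=\chi_\Omega\nabla F,\qquad W=\sum_k\partial_k\EE*Y_k,\qquad H=\chi_\Omega F+W.$$
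The function $W$ is continuous in $\R^{n+1}$, because $Y$ is bounded and compactly supported. Since $Y_j=-\sum_k\partial_k\EE*\partial_kY_j$ as distributions, outside $\pom$ we have
$$\partial_jH=\sum_k\partial_k\EE*(\partial_jY_k-\partial_kY_j),\qquad\partial_jY_k-\partial_kY_j=\partial_kF\,\partial_j\chi_\Omega-\partial_jF\,\partial_k\chi_\Omega.$$
As $\sigma(\pom)<\infty$, the set $\Omega$ has finite perimeter and $|\nabla\chi_\Omega|\le\sigma$ as measures \cite[Chapter 5]{EG}. Therefore
\begin{equation}\label{eqgradH}
\partial_jH(x)=\sum_k\int\partial_k\EE(x-\eta)\,b_{jk}(\eta)\,d\sigma(\eta)\quad\text{for $x\notin\pom$,}\qquad|b_{jk}|\le2|\nabla F|.
\end{equation}

Let $z_1\ne z_2$, $r=\frac32|z_1-z_2|$, and $R=r/\theta$. Let $y^\pm$ be the points given by the John condition for $B(z_1,r)$. Let $a\in\R^{n+1}$ be the vector obtained from \eqref{eqgradH} by taking $x=z_1$ and integrating only over $\pom\setminus B(z_1,6R)$. Set $\wt H(x)=H(x)-a\cdot x$.

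Fix $i\in\{1,2\}$. Suppose that $s=|x-z_i|\in(0,2R]$ and $\delta(x)\ge\theta s/3$. Then $|x-\eta|\gtrsim s+|\eta-z_i|$ for all $\eta\in\pom$. Splitting into dyadic annuli around $z_i$, we get
\begin{align}\label{eqlog}
|\nabla\wt H(x)|&\lesssim\int_{B(z_1,6R)}\frac{|\nabla F(\eta)|\,d\sigma(\eta)}{(s+|\eta-z_i|)^n}+\int_{\pom\setminus B(z_1,6R)}\frac{R\,|\nabla F(\eta)|\,d\sigma(\eta)}{|\eta-z_i|^{n+1}}\\
&\lesssim\log\frac{4R}s\;\cM(|\nabla F|)(z_i).\notag
\end{align}

Consider the John path from $z_i$ to $y^\pm$, after its last visit to $z_i$. It is a connected subset of $\Omega^\pm\cap\overline B(z_i,R)$. For $j\ge0$, cover its part in $\{2^{-j-1}R<|x-z_i|\le2^{-j}R\}$ by boundedly many balls of radius $\theta2^{-j-2}R$ centered on that part. The estimate \eqref{eqlog} applies in these balls. The image of the path under $\wt H$ is an interval, so its length is at most the sum of the oscillations of $\wt H$ on the balls, and hence at most
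$$C\sum_{j\ge0}(1+j)\,2^{-j}R\;\cM(|\nabla F|)(z_i)\lesssim r\,\cM(|\nabla F|)(z_i).$$
Because $W$ is continuous, the limits of $\wt H$ at $z_i$ from $\Omega^+$ and from $\Omega^-$ differ by $F(z_i)$. Therefore
$$\big|F(z_i)-\big(\wt H(y^+)-\wt H(y^-)\big)\big|\lesssim r\,\cM(|\nabla F|)(z_i)\quad\text{for $i=1,2$.}$$
These two estimates give \eqref{eqjohn}, which completes the proof of the lemma and of Theorem \ref{teomain}.
\end{proof}

\end{document}
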